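\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PC}{\mathcal P}
\newcommand{\EC}{\mathcal E}
\newcommand{\DC}{\mathcal D}
\newcommand{\NC}{\mathcal N}
\newcommand{\BS}{\mathscr B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\sgn}{sgn}

\title{Counting Integer Points in Parametric Polyhedra without Chambers:\\ Linear Bounds and Fixed-Parameter Tractability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
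Let $\EC(y)$ be the number of integer points in the polytope $\PC_y=\{x\colon Ax\le b+By\}$. Gribanov, Malyshev, Pardalos and Zolotykh represented $\EC$ by periodic step-polynomials on a chamber decomposition. Their preprocessing time has the number of parameters in the exponent and is cubic in the maximum rank-order sub-determinant $\Delta$ of $A$.

\medskip\noindent\textbf{We prove the following.}

1) Chambers are not needed. After a deterministic preprocessing in time $O^*(\beta\Delta)$, every value $\EC(y)$ can be found in time $O^*(\nu)$. Here $\nu$ is the maximum number of vertices over all right-hand sides, and $\beta$ is, in the non-degenerate case, the number of parametric vertices. For a single polytope, this replaces the best known bound $O^*(\nu^2\Delta^3)$ by $O^*(\nu\Delta)$.

2) In co-dimension $k$, the value $\EC(y)$ can be computed in time $O(k^3\Delta)^k\cdot\Delta$ times a fixed polynomial in the input size. So counting is fixed-parameter tractable in $k$ and $\Delta$, which answers a question of the same authors.

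3) A power saving in $\nu\Delta$, in the query time $\nu$, or in $\Delta^k$ would give a power saving for detecting hypercliques of every uniformity.

\medskip\noindent\textbf{Keywords:} Counting Problem, Parametric Integer Programming, Bounded Sub-Determinants, Vector Partition Function, Fixed-Parameter Tractability.
\end{abstract}

\section{Introduction}

We study how fast one can count the integer points of a polytope whose right-hand side depends on parameters, when the matrix may be preprocessed. Our starting point is the main theorem of Gribanov, Malyshev, Pardalos \& Zolotykh \cite[Theorem~3]{GMPZ}. We improve its bounds and then show what any further improvement of the exponents would imply.

\subsection{Main problem statement}

For $y\in\RR^{n_y}$, put $b(y)=b+By$, where $b$ and $B$ are rational. We consider two kinds of systems:
\begin{align}
\PC_y&=\{x\in\RR^n\colon Ax\le b(y)\}, && A\in\ZZ^{m\times n},\ \operatorname{rank}A=n,\tag{Canon-Form}\label{canon}\\
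\PC_y&=\{x\in\RR^m_{\ge0}\colon Ax=b(y)\}, && A\in\ZZ^{k\times m},\ \operatorname{rank}A=k.\tag{Standard-Form}\label{standard}
\end{align}
In the first case we put $k=m-n$. In both cases $m$ is the number of inequalities and $k$ is the \emph{co-dimension}. The number of integer points of $\PC_y$ is denoted by $\EC(y)$.

Let $\PC=\{(x,y)\colon x\in\PC_y\}$ and $Y=\{y\colon\PC_y\ne\emptyset\}$. As in \cite[Theorem~3]{GMPZ}, we assume that $\PC_y$ is bounded for one, and hence for every, $y\in Y$. For \ref{canon}, we also assume that $Y$ is full-dimensional. This loses nothing, since $y$ can be restricted to the affine hull of $Y$ in polynomial time.

\begin{definition}
The symbols $\Delta$ and $\Delta_1$ denote the maximum absolute values of the rank-order minors and of the entries of $A$. For \ref{canon}:
\begin{enumerate}
\item a \emph{base} is a set $J$ of $n$ row indices with $\det A_J\neq0$;
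\item $\nu$ is the maximum number of vertices of $\{x\colon Ax\le v\}$ over $v\in\QQ^m$;
\item $\mu$ is the maximum size of a triangulation of the cone spanned by the rows of $A$ into cones spanned by bases;
\item $f_i$ is the number of $i$-dimensional faces of $\PC$.
\end{enumerate}
Note that $\nu\le\mu\le\binom mk$.
\end{definition}

\begin{remark}
By $\phi$ we denote the input size, including the size of $y$ in a query. The notation $O^*(\cdot)$ hides a factor $\phi^{O(1)}$ with an absolute exponent. Time means bit operations, and all our algorithms are deterministic. We use freely that linear programs, linear Diophantine systems and the Smith normal form (SNF) are solvable in polynomial time \cite{Schrijver}. We write $[r]=\{1,\dots,r\}$.
\end{remark}

\subsection{Structure of this work}

Section~\ref{s:new} states the three theorems. Section~\ref{s:review} compares them with earlier results, and Section~\ref{s:special} treats special cases. Section~\ref{s:prelim} collects the tools. Sections~\ref{s:bases} and~\ref{s:main} prove Theorem~\ref{t:main}. Theorems~\ref{t:fpt} and~\ref{t:lower} are proved in Sections~\ref{s:fpt} and~\ref{s:lower}.

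\subsection{Survey on the non-parametric case}

Barvinok's algorithm \cite{Barvinok} is polynomial in fixed dimension. For unbounded dimension, Gribanov, Shumilov, Malyshev \& Zolotykh \cite{GSMZ} obtained the bound $O(\nu^2n^4\Delta^3)$ on the number of arithmetic operations. Dakhno et al.\ \cite{Dakhno} lowered it to $O(\nu^2n^3\Delta^3)$, which is the best bound of this type known to us.

\textbf{The case of a bounded co-dimension.} For \ref{standard} with right-hand side $g$, Dadush, D\"urr, Hamm, Schmidt \& W\k{e}grzycki \cite{Dadush} recently gave an algorithm with
\[
O(m\Delta_1)^k\cdot\log(m\Delta_1)\cdot\log(m\Delta_1\|g\|_\infty)
\]
arithmetic operations. In all these bounds the exponent of $m$ grows with $k$. In contrast, feasibility is fixed-parameter tractable (FPT) in $k$ and $\Delta_1$ \cite{EW}. The authors of \cite[Section~1.3]{GMPZ} ask whether counting is FPT in $(k,\Delta)$ or in $(k,\Delta_1)$.

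\subsection{Survey on the parametric case}

The usual approach splits $Y$ into chambers on which $\PC_y$ has a fixed list of parametric vertices \cite{CL,VSBLB}. The main theorem of \cite{GMPZ} assumes that the faces of $\PC$ of dimensions $n_y$ and $n_y-1$ are given. It builds one periodic step-polynomial per chamber with
\begin{equation}\label{e:old}
O^*\bigl((f_{n_y-1})^{n_y}f_{n_y}+(f_{n_y-1})^{2n_y}(f_{n_y-1}+\mu^2\Delta^3)\bigr)
\end{equation}
operations. A query then costs $O\bigl(n_yf_{n_y-1}+\mu n(\log\Delta+n_y)\bigr)$ operations.

\section{New representation: A sum over active bases}\label{s:new}

Consider \ref{canon}. For a base $J$ and $i\notin J$, define the linear form $\sigma_{J,i}(v)=v_i-A_iA_J^{-1}v_J$ on $\RR^m$. The base $J$ is \emph{feasible} for $v$ if $\sigma_{J,i}(v)\ge0$ for all $i\notin J$. Call $y$ \emph{generic} if each affine function $\sigma_{J,i}(b(\cdot))$ is either identically zero or non-zero at $y$. Fix a generic rational point $y^*\in Y$.

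\begin{definition}\label{d:active}
A base $J$ is \emph{active} at $y$ if, for every $i\notin J$, the first non-zero term of
\[
\sigma_{J,i}(b(y)),\quad\sigma_{J,i}(b(y^*)),\quad\sigma_{J,i}(e_1),\ \dots,\ \sigma_{J,i}(e_m)
\]
is positive. Such a term exists because $\sigma_{J,i}(e_i)=1$. Let $\BS(y)$ be the set of bases active at $y$. Put $\BS=\bigcup_y\BS(y)$ and $\beta=|\BS|$.
\end{definition}

Thus each base is active on a half-open polyhedron with $k$ explicit inequalities. These polyhedra overlap, and we never compute their common refinement.

\begin{theorem}\label{t:main}
Let $\PC$ be defined by \ref{canon}, and put $T_J(y)=\lfloor b(y)_J\rfloor$.
\begin{enumerate}
\item There are vectors $c_J\in\QQ^n$ and functions $\pi_{J,j}\colon\ZZ^n/A_J\ZZ^n\to\QQ$ such that, for every $y\in\RR^{n_y}$,
\begin{equation}\label{e:repr}
\EC(y)=\sum_{J\in\BS(y)}\ \sum_{j=0}^n\pi_{J,j}\bigl(T_J(y)\bigr)\cdot\bigl\langle c_J,T_J(y)\bigr\rangle^j .
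\end{equation}
\item The set $\BS$ and all the data in \eqref{e:repr} can be computed from $(A,B,b)$ alone in time $O^*(\beta\Delta)$.
\item We have $|\BS(y)|\le\nu$. After the preprocessing, $\EC(y)$ can be found in time $O^*(\nu)$ for every rational $y$.
\item We have
\[
\beta\le\min\Bigl\{\tbinom mk,\ \ \nu f_{n_y},\ \ \nu(f_{n_y-1}+1)^{n_y}\Bigr\}.
\]
If each $n_y$-face of $\PC$ makes exactly $n$ inequalities tight, then $\beta\le f_{n_y}$.
\end{enumerate}
\end{theorem}

For small $k$ and $\Delta$, the number $\nu$ can still be of order $m^k$. The next theorem avoids the vertices of $\PC_y$. For \ref{standard}, let $s$ be the number of distinct columns of $A$. For \ref{canon}, let $s$ be the number of distinct classes of the unit vectors in $\ZZ^m/A\ZZ^n$.

\begin{theorem}\label{t:fpt}
Let $\PC$ be defined by \ref{canon} or \ref{standard}. For rational $y$, the value $\EC(y)$ can be computed without preprocessing in time $O^*\bigl(\binom sk\Delta\bigr)$. Moreover, $s\le C_0k^4\Delta$ for an absolute constant $C_0$. So the time is at most
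\[
O(k^3\Delta)^k\cdot\Delta\cdot\poly(\phi).
\]
\end{theorem}

The problem \emph{$(D,h)$-Hyperclique} asks whether an $h$-uniform hypergraph on $N$ vertices has $D$ vertices all of whose $h$-subsets are edges. The hyperclique hypothesis \cite{LVW} says that, for $D>h\ge3$, it cannot be solved in time $O(N^{D-\delta})$ for any $\delta>0$.

\begin{theorem}\label{t:lower}
Consider \ref{canon}. Suppose that, for some $\eps\in(0,1)$, one of the following holds.
\begin{enumerate}
\item For some $\rho\in(0,1)$ and all $T$, the integer points of polytopes with $\mu\le T^\rho$ and $\Delta\le T^{1-\rho}$ can be counted in time $O^*(T^{1-\eps})$.
\item The integer points of a polytope can be counted in time $O^*\bigl(f(k)\Delta^{(1-\eps)k}\bigr)$ for some function $f$.
\item For some $C\ge1$, a preprocessing in time $O\bigl((\beta\Delta\phi)^C\bigr)$ allows queries to $\EC$ in time $O(\mu^{1-\eps}\phi^C)$.
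\end{enumerate}
Then there is $\delta>0$ such that, for every $h\ge3$ and some $D>h$, $(D,h)$-Hyperclique can be solved in time $O(N^{(1-\delta)D})$.

In addition, if counting is possible in time $f(k)\poly(\phi,\Delta)$ with a computable $f$, then $\mathrm{FPT}=\mathrm{W[1]}$.
\end{theorem}

\section{Brief review of the obtained results}\label{s:review}

\noindent\textbf{Computational perspective.} The table omits factors polynomial in $\phi$ and uses $\bar s=\min\{m,\lceil C_0k^4\Delta\rceil\}$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Setting & Preprocessing & One value & \\\hline\hline
general & \eqref{e:old} & $f_{n_y-1}+\mu$ & \cite{GMPZ}\\
 & $\beta\Delta$ & $\nu$ & Theorem~\ref{t:main}\\\hline
$n_y=0$ & -- & $\nu^2\Delta^3$ & \cite{Dakhno}\\
 & -- & $\nu\Delta$ & Corollary~\ref{c:single}\\\hline
co-dimension $k$ & $O(n/k)^{2k(n_y+1)}\Delta^3$ & $O(n/k)^{k+1}$ & \cite{GMPZ}\\
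 & $\binom{\bar s}k\Delta$ & $\binom{\bar s}k$ & Corollary~\ref{c:codim}\\\hline
\ref{standard} & -- & $O(m\Delta_1)^k$ & \cite{Dadush}\\
 & -- & $O(s\Delta_1/\sqrt k)^k$ & Corollary~\ref{c:entries}\\\hline
\end{tabular}
\end{center}

By item 4 of Theorem~\ref{t:main}, the term $(f_{n_y-1})^{2n_y}\mu^2\Delta^3$ of \eqref{e:old} drops to at most $(f_{n_y-1}+1)^{n_y}\nu\Delta$, and no faces have to be supplied. We have not optimized the polynomial factors. For a single count with small $k$, the algorithm of \cite{Dadush} has a smaller polynomial overhead. For the explicit query bound of \cite{GMPZ}, see Remark~\ref{r:explicit}.

\medskip\noindent\textbf{Theoretical perspective.} Theorem~\ref{t:fpt} and Corollary~\ref{c:entries} answer both versions of the question from \cite{GMPZ} positively.

Item 1 of Theorem~\ref{t:lower} covers every ratio of $\log\mu$ to $\log\Delta$. Taking $\rho$ close to $1$ or to $0$, it covers every bound $O^*(\mu^\alpha\Delta^{\alpha'})$ with $\min\{\alpha,\alpha'\}<1$. So, under the hyperclique hypothesis, the exponents in Theorem~\ref{t:main} cannot be lowered, and the exponent of $\Delta$ in Theorem~\ref{t:fpt} is right up to a factor $1+o(1)$.

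Theorem~\ref{t:lower} consists of reductions and is not an unconditional lower bound. We do not rely on the Exponential Time Hypothesis, whose refutation was announced in 2026 (see the account in \cite{ETH}). We also leave open whether the factor $k^{O(k)}$ is necessary, and whether $\beta\Delta$ preprocessing is necessary when $\beta$ is much larger than $\nu$.

\medskip\noindent\textbf{Origin of the methods.}
\begin{itemize}
\item The summands of \eqref{e:repr} and the recurrence over $\ZZ^n/A_J\ZZ^n$ come from \cite{GMPZ,GSMZ}. We run this recurrence on truncated Taylor series, so the norm of the auxiliary vector $c$ no longer enters the number of operations. Truncated series are a standard tool for such limits, see e.g.\ \cite{XZZ}.
\item Half-open domains defined by a generic point were used by K\"oppe \& Verdoolaege \cite{KV}. Lexicographic perturbation and the traversal of the regions of a parametric linear program are classical.
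\item The relations \eqref{e:R1} and \eqref{e:R2} are discrete counterparts of the recurrences for truncated powers and box splines \cite{BHR}. Lasserre \& Zeron \cite{LZ} also reduce exponentially weighted counts to systems with $k+1$ columns. What we add is a family of small sets on which these relations close up, whatever the multiplicities of the columns are.
\item The reductions use the group-ring test for coverings by cosets (see \cite{Szegedy}) and a subcube batch code \cite{IKOS}.
\end{itemize}

\section{The computational complexity for special cases}\label{s:special}

\begin{corollary}\label{c:single}
The integer points of a polytope $\{x\colon Ax\le b\}$ can be counted in time $O^*(\nu\Delta)$.
\end{corollary}
\begin{proof}
For $n_y=0$ there is only one set $\BS(y)$, so $\beta\le\nu$.
\end{proof}

\begin{corollary}\label{c:codim}
For either form and any $n_y$, a preprocessing in time $O^*\bigl(\binom{\bar s}k\Delta\bigr)$ allows queries in time $O^*\bigl(\binom{\bar s}k\bigr)$.
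\end{corollary}
\begin{proof}
By Lemma~\ref{l:group} below, $\Delta$ can be computed by inspecting $\binom sk$ determinants. If $\bar s<m$, then $\Delta<m$, and Theorem~\ref{t:fpt} answers each query in the required time.

If $\bar s=m$, apply Theorem~\ref{t:main} with $\beta,\nu\le\binom mk$. For \ref{standard}, apply it to the family $\{x\colon A'x\le y\}$, $y\in\RR^m$, where $A'$ is the matrix given by item 2 of Lemma~\ref{l:group}.
\end{proof}

\begin{corollary}\label{c:entries}
For \ref{standard}, the value $\EC(y)$ can be computed in time $O(s\Delta_1/\sqrt k)^k\poly(\phi)$, and also in time $O^*\bigl((2\Delta_1+1)^{k^2+k}\bigr)$.
\end{corollary}
\begin{proof}
In Theorem~\ref{t:fpt}, use $\binom sk\le s^k/k!$, $s\le(2\Delta_1+1)^k$, and Hadamard's bound $\Delta\le k^{k/2}\Delta_1^k\le k!\,\Delta_1^k$.
\end{proof}

\section{Preliminaries}\label{s:prelim}

\subsection{Generating functions and cyclic systems}

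We use Brion's theorem \cite{Brion} (see also \cite{BarvBook}) in the following form. For a rational polytope, the sum of $z^x$ over its integer points equals the sum, over its vertices, of the rational functions that represent the corresponding series of the tangent cones.

We also use an elementary fact. Let $K\ge3$, and let $d_1,\dots,d_r$ be integers, not all zero, with $|d_i|\le K-2$. Since $\sum_{i>j}(K-2)K^{-i}<K^{-j}$, we have
\begin{equation}\label{e:digits}
0<\Bigl|\sum_id_iK^{-i}\Bigr|<1\qquad\text{and, reversing the order,}\qquad\sum_id_iK^i\ne0 .
\end{equation}

\begin{lemma}\label{l:cycle}
Let $\Omega$ be a finite set with a map $\nxt\colon\Omega\to\Omega$. Suppose that Laurent series $X(\gamma)$ and power series $W(\gamma)$ in $\tau$ satisfy
\[
X(\gamma)=e^{\alpha(\gamma)\tau}X(\nxt\gamma)+W(\gamma),\qquad\gamma\in\Omega,
\]
where the rational numbers $\alpha(\gamma)$ have a non-zero sum on every cycle of $\nxt$. Then each $\tau X(\gamma)$ is a power series. Given all $W(\gamma)$ modulo $\tau^p$, all $\tau X(\gamma)$ modulo $\tau^p$ can be computed with $O(p^2|\Omega|)$ arithmetic operations.
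\end{lemma}
\begin{proof}
For a cycle $\gamma_0,\dots,\gamma_{r-1}$, put $\alpha_i=\alpha(\gamma_0)+\dots+\alpha(\gamma_{i-1})$. Going once around the cycle gives
\[
\tau X(\gamma_0)=\frac{\tau}{1-e^{\alpha_r\tau}}\sum_{i=0}^{r-1}e^{\alpha_i\tau}W(\gamma_i).
\]
The fraction is a power series because $\alpha_r\ne0$. Every orbit of $\nxt$ reaches a cycle. So all the other unknowns follow by going backwards along $\nxt$, at the cost of one multiplication of truncated series each.
\end{proof}

\subsection{Systems in the group form}

A \emph{group system} is a list $a_1,\dots,a_m$ in $\Gamma=\ZZ^k\oplus G$, where $G$ is a finite Abelian group given as a sum of cyclic groups. A bar denotes the projection to $\ZZ^k$. We require that the vectors $\bar a_i$ span $\RR^k$ and have no non-trivial non-negative relation. Put
\[
\NC(g)=\Bigl|\Bigl\{w\in\ZZ_{\ge0}^m\colon\sum_iw_ia_i=g\Bigr\}\Bigr|.
\]
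A $k$-set $I$ is a \emph{basis} if $\det\bar a_I\neq0$. In this case $\langle a_I\rangle$ meets $G$ trivially, so its index in $\Gamma$ is $|G|\cdot|\det\bar a_I|$. The maximum of these indices is the value $\Delta$ of the system. \ref{standard} is the case $G=0$, with $\EC(y)=0$ when $b(y)$ is not integral.

\begin{lemma}\label{l:group}
The following reductions take polynomial time.
\begin{enumerate}
\item A system in \ref{canon} gives a group system with the same $m$, $k$, $\Delta$, and each $\EC(y)$ equals a value $\NC(g)$.
\item A group system gives a matrix $A'\in\ZZ^{m\times(m-k)}$ whose $\Delta$ is no larger. Each $\NC(g)$ is either recognized as $0$ or equals the number of integer points of a polytope $\{x\colon A'x\le w_0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Compute $\Gamma=\ZZ^m/A\ZZ^n$ by the SNF. Let $a_i$ and $g$ be the classes of $e_i$ and $\lfloor b(y)\rfloor$. The map $x\mapsto\lfloor b(y)\rfloor-Ax$ is the required bijection. Boundedness of $\PC_y$ says exactly that the $\bar a_i$ have no non-trivial non-negative relation. If $J$ is the complement of a $k$-set $I$, then $\Gamma/\langle a_I\rangle\cong\ZZ^n/A_J\ZZ^n$. So the values of $\Delta$ agree.

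2. Let the columns of $A'$ be a basis of the lattice of integer relations among the $a_i$. Then $\ZZ^m/A'\ZZ^{m-k}$ is the subgroup of $\Gamma$ generated by the $a_i$. Passing to this subgroup can only decrease the indices of the groups $\langle a_I\rangle$. Take for $w_0$ any integer solution of $\sum w_ia_i=g$. If there is none, then $\NC(g)=0$. Now apply item 1.
\end{proof}

\section{Construction of the active bases}\label{s:bases}

Whenever we take $\eps>0$ small for rational data, it has to determine the signs of polynomials in $\eps$ of polynomial degree and coefficient size. So one value $\eps=2^{-\poly(\phi)}$ serves for all bases at once. In particular, we can construct $y^*$ by adding $(\eps,\dots,\eps^{n_y})$ to an interior point of $Y$.

Let $K\ge3$ be an integer of polynomial size such that every minor of $A$, of any order, is at most $K-2$ in absolute value. Put
\[
c=(K,K^2,\dots,K^n)^\top,\qquad c_J=A_J^{-\top}c .
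\]
By Cramer's rule and \eqref{e:digits}, no entry of any $c_J$ is zero.

\begin{lemma}\label{l:perturb}
If $y\notin Y$, then $\BS(y)=\emptyset$. If $y\in Y$, there is $v\in\QQ^m$ with $\lfloor v\rfloor=\lfloor b(y)\rfloor$ such that $\{x\colon Ax\le v\}$ is a polytope with exactly $n$ tight inequalities at each vertex, and its feasible bases form the set $\BS(y)$. Hence $|\BS(y)|\le\nu$. For rational $y$, the set $\BS(y)$ can be listed in time $O^*(\nu)$.
\end{lemma}
\begin{proof}
A base active at $y$ is feasible for $b(y)$, which gives the first claim. Let $y\in Y$, take $x^*\in\PC_{y^*}$, and put
\[
v=b(y)+\eps\bigl(b(y^*)-Ax^*\bigr)+\sum_{i=1}^m\eps^{i+1}e_i .
\]
Then $v>b(y)$. So the polytope is non-empty, and the floors agree for small $\eps$. Since $\sigma_{J,i}(Ax^*)=0$, the number $\sigma_{J,i}(v)$ is non-zero and has the sign of the first non-zero term in Definition~\ref{d:active}. All these properties survive a small change of $v$, so $v$ can be taken rational.

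To list $\BS(y)$, find one vertex by linear programming and traverse the graph of this simple polytope.
\end{proof}

Let $\DC_J$ be the polyhedron of all $y$ such that $J$ is feasible for $b(y)$. It is given by $k$ inequalities.

\begin{lemma}\label{l:count}
Membership in $\BS$ can be tested in polynomial time. If $J\in\BS$, then $\DC_J$ is full-dimensional and $J$ is active at all its generic points. The bounds of item 4 of Theorem~\ref{t:main} hold.
\end{lemma}
\begin{proof}
Let $J$ be active at $y$, and put $y'=(y+\eps y^*)/(1+\eps)$ with small $\eps$. Since $y^*$ is generic, every function $\sigma_{J,i}(b(\cdot))$ that is not identically zero is positive at $y'$. So $\DC_J$ is full-dimensional.

At a generic point of $\DC_J$ these functions are positive as well. For the identically zero functions, the condition of Definition~\ref{d:active} does not depend on $y$. Thus $J\in\BS$ if and only if $\DC_J$ is full-dimensional and the latter conditions hold. In this case $J$ is active at every generic point of $\DC_J$. The criterion can be checked by linear programming.

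The bound $\binom mk$ is trivial. For $J\in\BS$, the face $F_J=\{(x,y)\in\PC\colon A_Jx=b(y)_J\}$ projects bijectively onto $\DC_J$, so it has dimension $n_y$. Bases with the same face are active at a common generic point. Hence a face has at most $\nu$ such bases, and at most one if only $n$ inequalities are tight on it.

Finally, each facet of each $\DC_J$ is the projection of an $(n_y-1)$-face of $\PC$. So these facets span at most $f_{n_y-1}$ hyperplanes, which cut $\RR^{n_y}$ into at most $(f_{n_y-1}+1)^{n_y}$ regions. Choose a generic point in each region. Every $\DC_J$ contains a region, so every $J\in\BS$ is active at one of the chosen points.
\end{proof}

\begin{lemma}\label{l:list}
The set $\BS$ can be listed in time $O^*(\beta)$.
\end{lemma}
\begin{proof}
Call $J\in\BS$ \emph{optimal} if $c_J>0$. For $y\in Y$, exactly one base of $\BS(y)$ is optimal. It corresponds to the vertex that maximizes $\langle c,x\rangle$ on the polytope of Lemma~\ref{l:perturb}, so it can be found in polynomial time.

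The function $\varphi(y)=\max\{\langle c,x\rangle\colon x\in\PC_y\}$ is concave and piece-wise affine on $Y$. If $J$ is optimal, then $\varphi(y)\le\langle c_J,b(y)_J\rangle$. Since $c_J>0$, equality holds exactly on $\DC_J$. So $\DC_J$ is a maximal domain on which $\varphi$ is affine.

These domains cover $Y$. Different optimal bases have different domains, because only one optimal base is active at a generic point. Thus the domains of the optimal bases are the maximal cells of a face-to-face subdivision of the convex set $Y$. In particular, they are connected through common facets.

Given an optimal $J$, treat each of the at most $k$ facets of $\DC_J$ as follows. Take a point in its relative interior and make a small step out of $\DC_J$. The new point lies either outside $Y$ or in the interior of the neighboring cell. In the second case, its optimal active base is the base of that cell. So a graph search lists all the optimal bases.

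Every $J\in\BS$ belongs to some $\BS(y)$. It is joined to the optimal base of $\BS(y)$ by a path in the graph of a simple polytope, that is, by single exchanges within $\BS$. A second search, which tests all the single exchanges by Lemma~\ref{l:count}, therefore lists $\BS$.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

\subsection{Dealing with a fixed base}

Fix $J\in\BS$, and compute $G_J=\ZZ^n/A_J\ZZ^n$ by the SNF. Let $g_i\in G_J$ be the class of $e_i$ and $r_i$ be its order. For $0\le j\le n$ and $g\in G_J$, the series of all $q^w$ with $w\in\ZZ_{\ge0}^j$ and $\sum_{i\le j}w_ig_i=g$ represents the rational function
\[
\Phi_{J,j}(g)=\prod_{i\le j}(1-q_i^{r_i})^{-1}\sum_{\substack{0\le w_i<r_i\\ w_1g_1+\dots+w_jg_j=g}}q_1^{w_1}\cdots q_j^{w_j}.
\]
Here $\Phi_{J,0}(g)$ is $1$ for $g=0$ and $0$ otherwise. Separating the terms of the series with $w_j=0$ gives
\begin{equation}\label{e:cone}
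\Phi_{J,j}(g)=q_j\Phi_{J,j}(g-g_j)+\Phi_{J,j-1}(g).
\end{equation}
Substitute $q_i=e^{-\tau(c_J)_i}$. No denominator vanishes identically, and $\tau^j\Phi_{J,j}(g)$ becomes a power series in $\tau$.

After multiplication by $\tau^{j-1}$, the system \eqref{e:cone} satisfies Lemma~\ref{l:cycle} with $\nxt g=g-g_j$. The sum of the exponents on each cycle is $-r_j(c_J)_j\neq0$. Applying the lemma for $j=1,\dots,n$ with $p=n+1$, we get the numbers
\[
\pi_{J,j}(g)=\frac1{j!}\,[\tau^{n-j}]\ \tau^n\Phi_{J,n}(g),\qquad 0\le j\le n,\quad g\in G_J,
\]
with $O(n^3\Delta)$ arithmetic operations. Here $[\tau^i]$ denotes the coefficient of $\tau^i$.

Every series in this computation is a product of at most $n$ factors $\tau/(1-q_i^{r_i})$ and a sum of at most $2^{\poly(\phi)}$ terms $\pm e^{\alpha\tau}$, where $\alpha\det A_J$ is an integer of polynomial size. So all the numbers have polynomial size. Together with Lemma~\ref{l:list}, this proves item 2.

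\subsection{Why is the representation correct?}

For $y\notin Y$, both sides of \eqref{e:repr} are zero. For $y\in Y$, take $v$ from Lemma~\ref{l:perturb}. The polytope $\{x\colon Ax\le v\}$ has the same integer points as $\PC_y$. Its tangent cones are $\{x\colon A_Jx\le v_J\}$ for $J\in\BS(y)$.

The map $x\mapsto w=T_J(y)-A_Jx$ sends the integer points of such a cone bijectively to the vectors $w\in\ZZ^n_{\ge0}$ congruent to $T_J(y)$ modulo $A_J\ZZ^n$. Also $\langle c,x\rangle=\langle c_J,T_J(y)-w\rangle$. So Brion's theorem gives
\[
\sum_{x\in\PC_y\cap\ZZ^n}e^{\tau\langle c,x\rangle}=\sum_{J\in\BS(y)}e^{\tau\langle c_J,T_J(y)\rangle}\,\Phi_{J,n}\bigl(T_J(y)\bigr).
\]
Comparing the constant terms, we get \eqref{e:repr}. This proves item 1.

\subsection{What is the query time?}

List $\BS(y)$ by Lemma~\ref{l:perturb}, and evaluate each inner sum of \eqref{e:repr} from the tables in polynomial time. To keep the denominators small, round each inner sum to a nearest multiple of $2^{-m-2}$. There are at most $\nu\le2^m$ of them, so $\EC(y)$ is the integer nearest to the total. This proves item 3. Item 4 was proved in Lemma~\ref{l:count}.\qed

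\begin{remark}\label{r:explicit}
By the proof of Lemma~\ref{l:count}, $\BS(y)$ depends only on the position of $y$ relative to at most $f_{n_y-1}$ hyperplanes. If one is willing to build a point-location table for them, as in \cite{GMPZ}, the lists $\BS(y)$ can be stored in it. The explicit query bound of \cite{GMPZ} then holds with $\nu$ in place of $\mu$.
\end{remark}

\section{Proof of Theorem \ref{t:fpt}}\label{s:fpt}

By Lemma~\ref{l:group}, it suffices to compute $\NC(g)$ for a group system. Let $a_1,\dots,a_s$ be its distinct elements and $u^*\in\ZZ_{\ge1}^s$ be their multiplicities. From now on, bases are subsets of $[s]$, and $[k]$ is one of them.

Averkov \& Schymura \cite{AS} proved that an integer matrix with $k$ rows, rank $k$ and maximum $k\times k$ minor $\Delta'$ has $O(k^4\Delta')$ distinct columns. For the vectors $\bar a_i$ we have $\Delta'=\Delta/|G|$, and each of them comes from at most $|G|$ distinct elements. Hence $s=O(k^4\Delta)$ and $\binom sk\le(es/k)^k=O(k^3\Delta)^k$. It remains to give the algorithm.

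\subsection{Two relations}

Choose an integer $K\ge\Delta+2$ of polynomial size, and put $t_i=e^{K^i\tau}$. For $u\in\ZZ_{\ge0}^s$ and $\gamma\in\Gamma$, define the finite sum
\[
\NC_u(\gamma)=\sum_{\substack{x\in\ZZ_{\ge0}^s\\ \sum x_ia_i=\gamma}}\ \prod_{i=1}^s\binom{x_i+u_i-1}{x_i}t_i^{x_i},
\]
where $\binom{x-1}x$ is $1$ for $x=0$ and $0$ for $x>0$. This is the coefficient of $z^\gamma$ in $\prod_i(1-t_iz^{a_i})^{-u_i}$. In particular, $\NC(g)$ is the value of $\NC_{u^*}(g)$ at $\tau=0$. We have
\begin{align}
\NC_u(\gamma)&=\NC_{u+e_i}(\gamma)-t_i\,\NC_{u+e_i}(\gamma-a_i),\label{e:R1}\\
\sum_{i=1}^su_i\,\NC_{u+e_i}(\gamma)\,\bar a_i&=\NC_u(\gamma)\Bigl(\bar\gamma+\sum_{i=1}^su_i\bar a_i\Bigr).\label{e:R2}
\end{align}
The first relation expresses multiplication by $1-t_iz^{a_i}$. The second follows term by term from $u_i\binom{x_i+u_i}{x_i}=(x_i+u_i)\binom{x_i+u_i-1}{x_i}$ and $\sum x_i\bar a_i=\bar\gamma$.

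\subsection{Windows}

Put $\zeta=\bar g+\sum_{i=1}^kK^{-i}\bar a_i$. For $I\subseteq[s]$, define the \emph{window}
\[
\Omega_I=\Bigl\{\gamma\in\Gamma\colon\ \zeta-\bar\gamma\in\sum_{i\in I}[0,1]\,\bar a_i\Bigr\}.
\]
Windows grow with $I$, and $g\in\Omega_{[k]}$.

Let $I$ be a basis and $\gamma\in\Gamma$. Take any coordinate of $\zeta-\bar\gamma$ in the basis $\bar a_I$ and multiply it by $\det\bar a_I$. By Cramer's rule, the result is an integer plus $\sum d_iK^{-i}$, where the integers $d_i$ are not all zero and $|d_i|\le\Delta$. By \eqref{e:digits}, the coordinate is not an integer. So $\Omega_I$ contains exactly one element of each coset of $\langle a_I\rangle$. Thus $|\Omega_I|\le\Delta$, and $\Omega_I$ can be listed in time $O^*(\Delta)$.

Let $\one_I$ be the indicator vector of $I$. The \emph{state of $u$} consists of the series
\[
\NC_{u+\one_I}(\gamma),\qquad I\text{ a basis},\quad\gamma\in\Omega_I .
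\]
It has at most $\binom sk\Delta$ entries, independently of $u$.

\begin{lemma}\label{l:extend}
Let $C\subseteq[s]$ have $k+1$ elements and contain a basis. From the state of $u$ modulo $\tau^p$, the series $\NC_{u+\one_C}(\gamma)$, $\gamma\in\Omega_C$, can be computed modulo $\tau^{p-1}$ with $O^*(p^2\Delta)$ arithmetic operations.
\end{lemma}
\begin{proof}
Up to scaling, there is a unique relation $\sum_{i\in C}\lambda_i\bar a_i=0$. We may take $\lambda_i=\pm\det\bar a_{C\setminus i}$. So $C\setminus i$ is a basis whenever $\lambda_i\ne0$, and $\sum\lambda_iK^i\ne0$ by \eqref{e:digits}.

For $\gamma\in\Omega_C$, write $\zeta-\bar\gamma=\sum_{i\in C}\xi_i\bar a_i$ with $\xi\in[0,1]^C$. Move $\xi$ in the direction $\lambda$ as far as the cube allows. Then, for some $i$, either $\lambda_i<0$ and $\xi_i=0$, or $\lambda_i>0$ and $\xi_i=1$. Therefore
\begin{equation}\label{e:cover}
\Omega_C=\bigcup_{\lambda_i<0}\Omega_{C\setminus i}\ \cup\ \bigcup_{\lambda_i>0}\bigl(\Omega_{C\setminus i}-a_i\bigr),
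\end{equation}
the inclusion $\supseteq$ being immediate from the definition. In particular, $|\Omega_C|\le(k+1)\Delta$.

For each $\gamma\in\Omega_C$, choose an index $i$ whose set in \eqref{e:cover} contains $\gamma$. Put $\nxt\gamma=\gamma+\sgn(\lambda_i)a_i$. In both cases this element lies in $\Omega_C$. For $X=\NC_{u+\one_C}$, the relation \eqref{e:R1} reads
\[
X(\gamma)=\begin{cases}
t_i\,X(\nxt\gamma)+\NC_{u+\one_{C\setminus i}}(\gamma),&\lambda_i<0,\\[2pt]
t_i^{-1}X(\nxt\gamma)-t_i^{-1}\NC_{u+\one_{C\setminus i}}(\gamma+a_i),&\lambda_i>0.
\end{cases}
\]
In both cases the last series belongs to the state of $u$.

Consider a cycle of $\nxt$ that uses the index $i$ exactly $r_i$ times. The vector $\lambda'=(r_i\sgn\lambda_i)_{i\in C}$ is non-zero and satisfies $\sum\lambda_i'\bar a_i=0$. So it is a non-zero multiple of $\lambda$. The sum of the exponents on the cycle is $-\sum\lambda'_iK^i\ne0$. Lemma~\ref{l:cycle} now gives $\tau X$ modulo $\tau^p$. Since $X$ is a power series, this is $X$ modulo $\tau^{p-1}$.
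\end{proof}

\subsection{The algorithm}

The state of $u=0$ is explicit. If $\gamma=\sum_{i\in I}x_ia_i$ with $x\in\ZZ_{\ge0}^I$, then $x$ is unique and $\NC_{\one_I}(\gamma)=\prod t_i^{x_i}$. Otherwise $\NC_{\one_I}(\gamma)=0$. We compute this state modulo $\tau^{m-k+1}$.

Suppose that the state of $u$ is known modulo $\tau^p$, and let $j\in[s]$. We show how to get the state of $u+e_j$ modulo $\tau^{p-1}$. Apply Lemma~\ref{l:extend} to all the sets $C$; there are at most $s\binom sk$ of them. Now fix a basis $I$ and $\gamma\in\Omega_I$, and put $u'=u+\one_I$.
\begin{itemize}
\item For $i\notin I$, the series $\NC_{u'+e_i}(\gamma)$ has just been computed, because $\Omega_I\subseteq\Omega_{I\cup\{i\}}$.
\item Write \eqref{e:R2} for $u'$. Its only unknown terms are $u'_i\,\NC_{u'+e_i}(\gamma)\,\bar a_i$ with $i\in I$. These vectors $\bar a_i$ are linearly independent, and $u_i'\ge1$. So one $k\times k$ rational linear system gives $\NC_{u'+e_i}(\gamma)$ for all $i\in I$.
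\end{itemize}
In particular, we obtain $\NC_{u+e_j+\one_I}(\gamma)$, as required.

After $m-k$ such steps, we reach the state of $u^*-\one_{[k]}$ modulo $\tau$. Since $g\in\Omega_{[k]}$, it contains $\NC_{u^*}(g)$ modulo $\tau$, which is $\NC(g)$.

The number of arithmetic operations is $O^*\bigl(\binom sk\Delta\bigr)$. The elements of the windows have polynomial size, and so do the vectors $x$ in the definition of $\NC_u(\gamma)$, which lie in a polytope. Hence each $\NC_u(\gamma)$ that we use, and each partial sum in Lemma~\ref{l:cycle}, is a sum of at most $2^{\poly(\phi)}$ terms $\pm e^{\alpha\tau}$ with integers $\alpha$ of polynomial size. So all the stored coefficients have polynomial size.\qed

\section{Proof of Theorem \ref{t:lower}}\label{s:lower}

\subsection{From linear forms modulo $M$ to counting}

\begin{lemma}\label{l:forms}
Let $M=p_1\cdots p_r$ be a product of given distinct primes, and let $d=k+\ell$ with $k\ge1$, $\ell\ge0$. Let $u_1,\dots,u_q\in\{0,\dots,Q\}^d$ be vectors, none of which vanishes on all the first $k$ coordinates, and let $S_1,\dots,S_q\subseteq\ZZ_M$. Assume that the pairs $(u_i,S_i)$ include $(e_1,\emptyset),\dots,(e_k,\emptyset)$. Then the solvability of
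\begin{equation}\label{e:avoid}
\langle u_i,t\rangle\notin S_i\quad(i\in[q]),\qquad t\in\ZZ_M^d,
\end{equation}
can be decided from at most $3^r(2qQ+1)^{2k}$ counts for polytopes in \ref{canon} of co-dimension $k$ with
\[
m\le2qM,\qquad\Delta\le k!\,Q^kM^{\ell+1}.
\]
The remaining work is polynomial in the number of counts and in $qdM$.
\end{lemma}
\begin{proof}
Let $\Gamma=\ZZ^k\oplus\ZZ_M^\ell\oplus\ZZ_M$, and let $\theta$ be the generator $1$ of the last summand. View $u_i$ as an element of the first two summands. Form a group system from two copies of $u_i-v\theta$ for every $i$ and every $v\in\ZZ_M\setminus S_i$. It satisfies the stated bounds, and Lemma~\ref{l:group} converts it to \ref{canon}. Its generating series is
\[
F=\sum_g\NC(g)z^g=\prod_i\prod_{v\notin S_i}(1-z^{u_i-v\theta})^{-2}.
\]
In the group ring $\ZZ[\Gamma]$, put
\[
R=\prod_{j=1}^r\bigl(1-z^{(M/p_j)\theta}\bigr),\qquad U=R\prod_i\prod_{v\in S_i}(1-z^{u_i-v\theta}).
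\]

A homomorphism $\chi\colon\Gamma\to\mathbb C^*$ has $\chi(R)\ne0$ if and only if $\chi(\theta)$ is a primitive $M$-th root of unity. In this case $\prod_{v\in\ZZ_M}(1-\chi(u_i)\chi(\theta)^{-v})=1-\chi(u_i)^M$. These homomorphisms separate the elements of $\ZZ[\Gamma]$, so
\[
R\prod_{v\in\ZZ_M}(1-z^{u_i-v\theta})=R\,(1-z^{Mu_i}).
\]
Applying this for each $i$ and squaring, we get
\begin{equation}\label{e:HF}
U^2=HF,\qquad\text{where}\quad H=R^2\prod_i(1-z^{Mu_i})^2 .
\end{equation}

The characters of $\Gamma/M\Gamma=\ZZ_M^{d+1}$ are indexed by $(t,t_0)\in\ZZ_M^d\times\ZZ_M$. Such a character is non-zero on $U$ if and only if $t_0$ is invertible and $t_0^{-1}t$ satisfies \eqref{e:avoid}. Write $U=\prod_{j=1}^L(1-z^{\gamma_j})$ and $g^*=\sum\gamma_j$. Then $|\chi(U)|^2=(-1)^L\chi(z^{-g^*}U^2)$. Summing over these characters gives
\[
\sum_\chi|\chi(U)|^2=(-1)^LM^{d+1}\sum_{g\in g^*+M\Gamma}[z^g]\,U^2 .
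\]
So \eqref{e:avoid} is solvable if and only if the last sum is non-zero.

We have $M\Gamma=M\ZZ^k$, and the exponents of $U^2$ and $H$ project into $[0,2qQM]^k$. Hence the last sum has at most $(2qQ+1)^k$ relevant terms, and $H$ has at most $3^r(2qQ+1)^k$ monomials. By \eqref{e:HF}, each relevant term is a known combination of that many values of $\NC$.
\end{proof}

\noindent\textbf{The last claim of Theorem~\ref{t:lower}.} Take a graph on $[N]$ in which we seek a $k$-clique. Put $\psi(v)=v+(2N+1)v^2$, and choose a prime $M>2\psi(N)$ with $M=O(N^3)$. The residue of $\psi(v)+\psi(v')$ determines $v+v'$ and $v^2+v'^2$, and hence the multiset $\{v,v'\}$. So a $k$-clique exists if and only if some $t\in\ZZ_M^k$ satisfies
\[
t_i\in\psi([N]),\qquad t_i+t_j\in\{\psi(v)+\psi(v')\colon vv'\text{ is an edge}\}\quad(i<j).
\]
Apply Lemma~\ref{l:forms} with $\ell=0$ and $Q=r=1$. It reduces $k$-Clique to $k^{O(k)}$ counts in co-dimension $k$ with $m,\Delta\le k^{O(k)}N^3$. Since Clique is W[1]-complete, the claim follows.

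\subsection{Items 1 and 2}

Fix $h\ge3$, $k\ge1$, $\ell\ge0$ and $d=k+\ell$, and put $\eta=\eps/4$. Choose an integer $\kappa\ge2$ so large that
\begin{equation}\label{e:kappa}
(1+1/\kappa)^h\le1+\eta,\qquad 2kh\kappa\le\eta(\kappa+1)^h .
\end{equation}
We reduce $(D,h)$-Hyperclique with $D=d\kappa^h$ and vertex set $\ZZ_N$, where $N$ is large.

For every point $j$ of the grid $\mathcal G=\{0,\dots,\kappa\}^h$, choose its own prime $p_j\in[N,2N]$. Let $M=\prod p_j$. A vector $t\in\ZZ_M^d$ defines the array
\[
v_{i,j}=(t_i\bmod p_j)\bmod N,\qquad(i,j)\in[d]\times\mathcal G .
\]
By the Chinese remainder theorem, every array over $\ZZ_N$ arises in this way.

Take at most $h\kappa$ cells $(i,j)$ with pairwise distinct $j$, and put $Q=(2N)^{h\kappa}$. There is $u\in[Q]^d$ with $u\equiv e_i\pmod{p_j}$ for each of these cells. Then $\langle u,t\rangle\equiv t_i\pmod{p_j}$. Consequently, \emph{any condition on these cells can be written as $\langle u,t\rangle\notin S$.} We impose two kinds of such conditions.
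\begin{enumerate}
\item For each $i$ and each axis-parallel line $L$ of $\mathcal G$, require $\sum_{j\in L}v_{i,j}=0$. Any choice of the $D$ entries with $j\in[\kappa]^h$ extends to an array with this property, by filling in the coordinates $0$ one direction at a time. These $D$ entries are the vertices of the sought hyperclique.
\item For any $h$ of these $D$ cells, say $(i_1,j_1),\dots,(i_h,j_h)$, we require that their entries form an edge. The points $j_e$ need not be distinct, so we read the entries indirectly. For a line $L$ and a point $j$, at most one of the $h$ axis-parallel lines through $j$ meets $L$ outside $j$. So we can greedily choose lines $L_e\ni j_e$ such that the sets $L_e\setminus\{j_e\}$ are pairwise disjoint. By condition 1, $v_{i_e,j_e}=-\sum_{j\in L_e\setminus\{j_e\}}v_{i_e,j}$. So the requirement is a condition on $h\kappa$ cells with distinct $j$.
\end{enumerate}
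The resulting system \eqref{e:avoid} has a constant number of conditions, and it is solvable if and only if a hyperclique exists. By \eqref{e:kappa}, $Q^{2k}=O(M^\eta)$ and $M^d=O(N^{(1+\eta)D})$. Lemma~\ref{l:forms} reduces the system to $O(M)$ counts with
\[
\mu\le\tbinom mk=O(M^k),\qquad\Delta=O(M^{\ell+1+\eta}),\qquad\phi=M^{O(1)}.
\]
The remaining work is $M^{O(1)}$. Both exponents $O(1)$ are absolute constants.

For item 1, take $k=\lfloor\rho d\rfloor$ and $T=M^{d+4/\min\{\rho,1-\rho\}}$. Then $\mu\le T^\rho$ and $\Delta\le T^{1-\rho}$ for large $N$. The total time is $M^{(1-\eps)d+O(1)}$.

For item 2, take $\ell=0$. The total time is $M^{(1-\eps)(1+\eta)d+O(1)}$.

In both cases the term $O(1)$ does not depend on $d$ or $h$. So, for large $d$, the time is $O(M^{(1-\eps/2)d})=O(N^{(1-\eps/4)D})$.

\subsection{Item 3}

Fix $h\ge3$ and an integer $D\ge6hC/\eps$. Put $M=\lceil N^{1/(6C)}\rceil$ and
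\[
L_j(u,v)=v-2ju+j^2=(v-u^2)+(u-j)^2 .
\]
The variables are $u_i,v_i$ for $i\in[D]$. There is one parameter $y_{I,j}$ for each $I\subseteq[D]$ with $|I|\in\{1,h\}$ and each $j\in[M]^I$. The polyhedron $\PC$ is given by
\[
\sum_{i\in I}L_{j_i}(u_i,v_i)\ge y_{I,j},\qquad0\le y_{I,j}\le1,\qquad1\le u_i\le M,\qquad v_i\le M^2+1 .
\]
It does not depend on the hypergraph. All $\PC_y$ are bounded, $Y$ is the unit cube, and $\phi\le M^{3h}$ for large $N$.

\textbf{Bounds on $\mu$, $\Delta$ and $\beta$.} The rows of $A$ lie in the box $[-2M,2M]^D\times[-1,1]^D$. The simplex spanned by $0$ and the rows of a base $J$ has volume $|\det A_J|/(2D)!$. The simplices coming from one triangulation have disjoint interiors. Hence $\mu,\Delta=O(M^D)$.

Take a point of $\PC$, and let $j_i^*\in[M]$ be an integer nearest to $u_i$. All the values $L_j(u_i,v_i)$ are non-negative. If the inequality $(I,j)$ is tight, then $L_{j_i}(u_i,v_i)\le1$ for $i\in I$. Therefore
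\[
(u_i-j_i)^2=L_{j_i}(u_i,v_i)-L_{j_i^*}(u_i,v_i)+(u_i-j_i^*)^2\le5/4,
\]
and so $|j_i-j_i^*|\le1$. Thus, for each $j^*\in[M]^D$, only a constant number of non-zero rows of $A$ can be tight. Every base in $\BS$ is tight at some point of $\PC$, so $\beta=O(M^D)$. The preprocessing therefore takes time $O(M^{3CD})=O(N^{D/2})$.

\textbf{The queries.} Add isolated vertices if necessary, and split the vertex set into blocks of size $M$. Consider a $D$-tuple of blocks, each identified with $[M]$. For $|I|=h$, put $y_{I,j}=0$ if the vertices $j_i$ of the blocks $i\in I$ form an edge, and $y_{I,j}=1$ otherwise. For $S\subseteq[D]$, complete this to a vector $y^S$ by putting $y_{\{i\},j}=1$ for $i\in S$ and $y_{\{i\},j}=0$ for $i\notin S$.

At integer points, the inequalities with $I=\{i\}$ say that $v_i\ge u_i^2+1$ for $i\in S$ and $v_i\ge u_i^2$ for $i\notin S$. Hence
\[
\sum_{S\subseteq[D]}(-1)^{|S|}\,\EC(y^S)
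\]
counts the integer points with $v_i=u_i^2$ for all $i$ that satisfy the inequalities with $|I|=h$. At such points these inequalities read $\sum_{i\in I}(u_i-j_i)^2\ge y_{I,j}$. So the sum is the number of ordered hypercliques in the chosen tuple of blocks.

Each query takes time $O(M^{(1-\eps)D+3hC})=O(M^{(1-\eps/2)D})$, and there are $O((N/M)^D)$ queries. The total time is $O(N^{(1-\eps/(12C))D})$. The saving does not depend on $h$, which completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{AS} G.~Averkov, M.~Schymura. On the maximal number of columns of a $\Delta$-modular integer matrix: bounds and computations. arXiv:2111.06294.
\bibitem{Barvinok} A.~Barvinok. A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed. \emph{Math. Oper. Res.} 19 (1994), 769--779.
\bibitem{BarvBook} A.~Barvinok. \emph{Integer Points in Polyhedra}. EMS, 2008.
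\bibitem{BHR} C.~de~Boor, K.~H\"ollig, S.~Riemenschneider. \emph{Box Splines}. Springer, 1993.
\bibitem{Brion} M.~Brion. Points entiers dans les poly\`edres convexes. \emph{Ann. Sci. \'Ecole Norm. Sup.} 21 (1988), 653--663.
\bibitem{ETH} MIT Hardness Group, J.~Brunner, E.~Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650.
\bibitem{CL} P.~Clauss, V.~Loechner. Parametric analysis of polyhedral iteration spaces. \emph{J. VLSI Signal Process.} 19 (1998).
\bibitem{Dadush} D.~Dadush, A.~D\"urr, T.~Hamm, J.~Schmidt, K.~W\k{e}grzycki. A simple algorithm for counting solutions to integer programs. arXiv:2610.19200.
\bibitem{Dakhno} G.~Dakhno, D.~Gribanov, N.~Kasianov, A.~Kats, A.~Kupavskii, N.~Kuz'min, S.~Moiseev. Polynomial and hyperplane avoidance over the integers with applications to integer-point counting. arXiv:2411.07030.
\bibitem{EW} F.~Eisenbrand, R.~Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. \emph{ACM Trans. Algorithms} 16 (2020).
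\bibitem{GMPZ} D.~Gribanov, D.~Malyshev, P.~Pardalos, N.~Zolotykh. A new and faster representation for counting integer points in parametric polyhedra. arXiv, October 2023.
\bibitem{GSMZ} D.~Gribanov, I.~Shumilov, D.~Malyshev, N.~Zolotykh. Faster algorithms for sparse ILP and hypergraph multi-packing/multi-cover problems. \emph{J. Global Optim.} (2024).
\bibitem{IKOS} Y.~Ishai, E.~Kushilevitz, R.~Ostrovsky, A.~Sahai. Batch codes and their applications. STOC 2004.
\bibitem{KV} M.~K\"oppe, S.~Verdoolaege. Computing parametric rational generating functions with a primal Barvinok algorithm. \emph{Electron. J. Combin.} 15 (2008).
\bibitem{LZ} J.~Lasserre, E.~Zeron. An alternative algorithm for counting lattice points in a convex polytope. \emph{Math. Oper. Res.} 30 (2005).
\bibitem{LVW} A.~Lincoln, V.~Vassilevska Williams, R.~Williams. Tight hardness for shortest cycles and paths in sparse graphs. SODA 2018.
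\bibitem{Schrijver} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.
\bibitem{Szegedy} B.~Szegedy. Coverings of Abelian groups and vector spaces. \emph{J. Combin. Theory Ser. A} 114 (2007).
\bibitem{VSBLB} S.~Verdoolaege, R.~Seghir, K.~Beyls, V.~Loechner, M.~Bruynooghe. Counting integer points in parametric polytopes using Barvinok's rational functions. \emph{Algorithmica} 48 (2007), 37--66.
\bibitem{XZZ} G.~Xin, Y.~Zhang, Z.~Zhang. Fast evaluation of generalized Todd polynomials: applications to MacMahon's partition analysis and integer programming. \emph{J. Symbolic Comput.} 133, 102420.
\end{thebibliography}

\end{document}
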